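\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Improved bounds for online colorings\\ of intervals and wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intervals of the real line arrive one at a time and must be colored on arrival, so that every point lying in at least $k$ of them lies in two of different colors. Keszegh, Lemons and P\'alv\"olgyi studied this problem and its analogue for wedges. They showed that the number of objects that can be handled with $c\ge4$ colors is exponential in $c(k-1)$, with a base between $1.46557$ and $2$ for large $c$. We lower the upper end to $1.7$ for both problems, and raise the lower end to $1.5$ for intervals. For $N$ intervals, $\log_{1.5}N/(k-1)+3$ colors are sufficient and $\log_{1.7}(N/1.2)/(k-1)$ are necessary. In particular, three colors suffice for intervals with $k=O(\log N)$, while for wedges three colors require $k>\sqrt N$.
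\end{abstract}

\section{Introduction}

Coloring geometric objects so that no deeply covered point sees only one color is a basic problem in the theory of cover-decomposition; see the survey \cite{survey}. When the objects arrive one by one, the answer depends on what is known about the future. If the whole sequence is given in advance, two colors are enough for wedges and for intervals \cite{octants}. If it is not, the number of colors has to grow with the number of objects. This paper is about the rate of that growth.

\begin{definition}
Given a finite family of colored open intervals, the \emph{depth} of a point is the number of intervals containing it. A point of positive depth is \emph{monochromatic} if these intervals all have the same color, which is then the color of the point. The coloring is \emph{$k$-proper} if no monochromatic point has depth at least $k$.
\end{definition}

\begin{definition}
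A \emph{wedge} is a set $(-\infty,x)\times(-\infty,y)$. A coloring of a finite planar point set is \emph{$k$-proper} if every wedge with at least $k$ of the points contains two colors.
\end{definition}

An \emph{online algorithm} sees the objects one by one and colors each of them irrevocably before the next one arrives. All algorithms are deterministic, and $k\ge 2$ throughout.

\begin{definition}
Let $N_I(c,k)$ be the least $N$ such that every online algorithm with $c$ colors fails to be $k$-proper on some sequence of at most $N$ intervals. Define $N_W(c,k)$ in the same way for points colored with respect to wedges.
\end{definition}

We have $t\in(a,b)$ exactly when the planar point $(a,-b)$ lies in the wedge $(-\infty,t)\times(-\infty,-t)$. Hence $N_W(c,k)\le N_I(c,k)$.

Answering a question of Tardos, Keszegh, Lemons and P\'alv\"olgyi \cite{KLP} proved that both numbers are at most $2^{c(k-1)}$. Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU} independently used the same doubling idea against algorithms that may delay their decisions. On the positive side, it is shown in \cite{KLP} that $N_W(3,k)=k^2$, and that $N_W(c,k)\ge p_c^{\,c(k-2)+1}$ for $c\ge4$, where $p_c$ is the positive root of
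\[
p^{-3}+p^{-4}+\dots+p^{-c}=1 .
\]
Here $p_4=1.2207\ldots$ and $p_c\to1.46557\ldots$; for $k=2$ and large $c$ their bound is $1.46557^c$. Thus $\Theta(\log N/k)$ colors are necessary and sufficient, provided that at least four are allowed. We know of no later improvement of these bounds.

In Section \ref{sec:force} we replace doubling by a more economical strategy. Theorem \ref{thm:force} gives
\[
N_W(c,k)\le N_I(c,k)\le 1.2\cdot1.7^{\,c(k-1)} .
\]

In Section \ref{sec:color} we give better algorithms for intervals. Theorems \ref{thm:three} and \ref{thm:many} imply
\[
N_I(c,k)\ge 1.5^{\,(c-2)(k-1)}\qquad\text{for all } c\ge3,
\]
and improve the base $p_c$ for every $c\ge4$. When many colors are needed, the coefficient of $\log_2N/(k-1)$ in the optimal number of colors for intervals is therefore between $1.30$ and $1.71$. Previously it was known to lie between $1$ and $1.82$. Theorem \ref{thm:unknown} attains $1.71$ without knowing $N$ in advance; the corresponding coefficient in \cite{KLP} is $4$.

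The case $c=3$ extends the exponential lower bound to the whole range in which it can hold, since $N_I(2,k)\le2k-1$. It also answers the question in \cite{KLP} of whether wedges and intervals behave differently online: $N_W(3,k)$ is quadratic and $N_I(3,k)$ is exponential. This corrects the part of \cite[Observation 2]{KLP} which says, without proof, that the quadratic strategy carries over to intervals. That strategy repeatedly inserts an object between two neighbors, and an interval inserted between two overlapping intervals covers no new point.

We do not determine the exact base, and for wedges we improve only the upper bound. Proposition \ref{prop:tight} shows that for $k=2$ a base above $1.5$ would need a different algorithm.

\section{Forcing monochromatic points and wedges}\label{sec:force}

\begin{theorem}\label{thm:force}
For all $c\ge1$ and $k\ge2$ we have $N_W(c,k)\le N_I(c,k)\le1.2\cdot1.7^{\,c(k-1)}$.
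\end{theorem}

We first set up some notation. In this section we disregard the endpoints of the intervals presented so far. Every other point has a neighborhood whose points are all covered by the same intervals.

\begin{definition}
A \emph{label} is a pair $(i,h)$ of a color and a positive integer. A monochromatic point of color $i$ and depth $h$ \emph{carries} the labels $(i,1),\dots,(i,h)$. For $S\subseteq\mathbb R$, let $L(S)$ be the set of labels currently carried by points of $S$.
\end{definition}

The number $|L(S)|$ is the size of the color-vector used in \cite{KLP,CKMU}, and the following is the basic step of both papers.

\begin{observation}\label{obs}
If an interval $I$ contains an uncovered point, then presenting $I$ puts a label into $L(I)$ that was not there before.
\end{observation}

Indeed, let $I$ get color $i$, and let $h$ be largest with $(i,h)\in L(I)$ beforehand, or $h=0$ if there is no such label. Afterwards $(i,h+1)\in L(I)$.

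Let $s_n$ be the least number of intervals with which an adversary, playing inside an uncovered interval $A$, can force $|L(A)|\ge n$, however they are colored. We always play in the middle third of $A$, so that $A$ keeps uncovered points. We then call $A$ an \emph{$n$-unit}. Put $u_n=s_n+1$.

For any set $V$ of $n$ labels, we can \emph{extract} a label outside $V$ from an $n$-unit $A$. Either $L(A)$ already contains one, or $L(A)=V$ and we present $A$ itself. Building the unit and extracting the label take at most $u_n$ intervals. Taking for $V$ the $c(k-1)$ labels $(i,h)$ with $h<k$, we see that Theorem \ref{thm:force} follows from the next lemma.

\begin{lemma}\label{lem:units}
For every $n\ge0$ we have $u_n\le1.2\cdot1.7^n$.
\end{lemma}

The doubling strategy builds two copies of a set of labels and covers one of them. We keep one copy inside an interval $Y$ and the other outside it. A label carried by an endpoint of $Y$ belongs to both copies, so it has to be produced only once. As $Y$ has just two endpoints, we must keep freeing them for new labels.

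\begin{definition}
Let $G$ be the interval in which we play. A \emph{position} consists of label sets $V\subseteq W\subseteq U$ and nonempty open intervals $C\subseteq Y$, with $\overline Y\subset G$, such that:
\begin{enumerate}
\item The endpoints of the \emph{core} $C$ are uncovered, and $V\subseteq L(C)$.
\item Each endpoint of $Y$ is either \emph{free}, that is, equal to the corresponding endpoint of $C$, or a \emph{guard}, that is, a point carrying a designated label outside $V$. Two guards have different designated labels, and $W$ consists of $V$ and the designated labels.
\item $U\subseteq L(G\setminus\overline Y)$.
\end{enumerate}
\end{definition}

In a position $W\subseteq L(Y)$, and $Y$ contains uncovered points. So presenting $Y$ produces a label outside $W$, while all labels of $U$ survive outside $Y$.

All units will be built \emph{beside the core}. This means in a short interval whose closure is disjoint from $\overline C$ and lies inside the uncovered stretch around an endpoint of $C$. A label $\ell\notin V$ carried in such a unit is \emph{recorded} as follows.
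\begin{itemize}
\item If $\ell\in U$, add it to $V$ and extend $C$ to an uncovered point just beyond the unit. If this side is free, extend $Y$ along with $C$. If $\ell$ is the designated label of a guard, \emph{dismiss} that guard, by moving that endpoint of $Y$ in to $C$.
\item If $\ell\notin U$, add it to $U$, and move the endpoint of $Y$ on this side to a point of the unit that carries $\ell$. This point is now the guard on this side, with label $\ell$.
\end{itemize}
With $W$ updated according to condition 2, both operations give a position. For condition 3, note that $Y$ grows only into a stretch that was uncovered before the unit was built, and that the label of a guard is carried on both sides of it.

\begin{proof}[Proof of Lemma \ref{lem:units}]
We begin by presenting one interval. We choose a point of it as a guard, and an uncovered interval to its right as the core. This gives a position with one guard, $V=\emptyset$ and $|W|=|U|=1$. We then play a number of rounds, followed by an endgame, which we describe first.

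\medskip\noindent\emph{The endgame.}
Suppose that a position has $f$ free endpoints and $|U|+f=n-1$. While $|W|<n-1$, build a $|W|$-unit beside the core, on a free side if there is one, and extract a label $\ell\notin W$. If $f=0$ and $\ell\notin U$, then $|L(G)|\ge n$ and we stop. Otherwise record $\ell$. This increases $|W|$ by one and preserves $|U|+f$.

If $|W|$ reaches $n-1$, then $W=U$, and presenting $Y$ gives $|L(G)|\ge n$. So an endgame that starts with $|W|=j$ takes at most
\begin{equation}\label{eq:end}
u_j+u_{j+1}+\dots+u_{n-2}+1
\end{equation}
intervals.

Clearly $u_0=1$ and $u_1=2$. Presenting $Y$ in the initial position gives $u_2\le3$, and playing the endgame from that position gives $u_3\le5$. These values satisfy the lemma. From now on let $n\ge4$, and assume the lemma for smaller indices.

\medskip\noindent\emph{A round.}
Round $v$ starts with exactly one guard and $|V|=v$, so that $|W|=v+1$. It ends with exactly one guard and $|V|=v+1$.

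Build a $v$-unit $A$ beside the core on the free side. If $L(A)\subseteq W$, build a second $v$-unit $A'$ in the same stretch, farther from the core and separated from $A$ by uncovered points. If $L(A\cup A')$ is then a proper subset of $W$, we must have $L(A)=L(A')$, a set of size $v$. In this case present $A'$, which produces a label outside $L(A)$. Now either the last unit built carries a label outside $W$, or both units were built and $L(A\cup A')=W$. We distinguish three cases.

\smallskip
Case i) \emph{The last unit carries a label of $U\setminus W$.} Record it. The guard stays, and the round is over.

\smallskip
Case ii) \emph{$L(A\cup A')=W$.} Present $Y$, obtaining a point $p\in Y$ that carries a label $\ell\notin W$. The new core is an interval with uncovered endpoints just containing $A$ and $A'$, and the new $V$ is the old $W$. The new $Y$ extends from the guard $p$, with label $\ell$, to the far endpoint of the new core. Add $\ell$ to $U$ if it is not there yet. Condition 3 holds for the same reason as in recording, and the round is over.

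\smallskip
Case iii) \emph{Otherwise, the last unit carries a label outside $U$.} Record it, so that there are two guards. Then repeatedly extract a label outside $V$ from a $v$-unit beside the core and record it, until we record a label that was already in $U$. If $A'$ was built, then $A$ is still intact and lies between the core and the new guard, and we use it for the first extraction. Every other extraction uses a new unit. At the end $|V|=v+1$ and at most one guard has been dismissed. If two remain, dismiss one of them.

\smallskip
In each case, apart from building the units, we present at most one interval per unit. So we may charge $u_v$ for each unit. In Case iii) each unit supplies exactly one recorded label. Hence:
\begin{itemize}
\item[(a)] a complete round that adds $d$ labels to $U$ uses at most $\max(2,d+1)$ units;
\item[(b)] when a round adds its $d$-th label to $U$, with $d\ge2$, it has used $d$ units.
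\end{itemize}

We play rounds $0,1,2,\dots$ until either a round ends with $|U|=n-2$, or $|U|$ reaches $n-1$ during a round, which we then interrupt. One of these happens, because $|U|>|V|$ and every unsuccessful repetition in Case iii) enlarges $U$. Every round starts with $|U|\le n-3$, so an interruption can only occur in Case iii), with two guards. Thus if we stop in round $v$, then in both cases $|W|=v+2$ and $|U|+f=n-1$. We finish with the endgame.

\medskip\noindent\emph{The count.}
Put $\lambda=1.7$ and measure cost in multiples of $1.2$ intervals, so that a $j$-unit is charged at most $\lambda^j$ for $j<n$. We charge three intervals in advance: the first one, the last one in \eqref{eq:end}, and the extra one in $u_n=s_n+1$. Define
\[
\alpha_0=3.39,\qquad \alpha_1=3.76,\qquad \alpha_\delta=2.39+\delta\quad(\delta\ge2),
\]
and note that always $\alpha_\delta\le3.39+\delta$. We claim that if round $v$ starts with $|U|-|W|=\delta$, then the cost so far is at most $\alpha_\delta\lambda^v$.

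This holds for $v=0$. If round $v$ adds $d$ labels to $U$, the next round starts with $\delta'=\delta+d-1\ge0$. By (a), the cost is then at most $(\alpha_\delta+\max(2,d+1))\lambda^v$. The factor in parentheses is $5.76$ if $d=\delta'=0$, and at most $5.39+\delta'$ in all other cases. It is therefore at most $\lambda\alpha_{\delta'}$, because
\[
\lambda\alpha_0=5.763,\qquad\lambda\alpha_1=6.392,\qquad\lambda\alpha_{\delta'}=4.063+1.7\delta'\quad(\delta'\ge2).
\]
This proves the claim.

Let $v$ be the last round, and let $t=n-4-v$. It starts with $|U|=v+1+\delta\le n-3$, so $0\le\delta\le t$. If it is completed, it adds $t+1-\delta\ge1$ labels to $U$. If it is interrupted, it adds $t+2-\delta\ge2$. By (a) and (b), it uses at most $t+2-\delta$ units in either case. Together with \eqref{eq:end}, the total cost is at most
\[
\bigl(5.39+t+\lambda^2+\lambda^3+\dots+\lambda^{t+2}\bigr)\lambda^v .
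\]
It remains to check that the factor in parentheses is at most $\lambda^{t+4}$. For $t=0$ this reads $8.28\le8.3521$, and for $t=1$ it reads $14.193\le14.19857$. When $t\ge1$ increases by one, the left side grows by $1+\lambda^{t+3}$ and the right side by $1.19\lambda^{t+3}$, which is more. Hence $u_n\le1.2\lambda^{v+t+4}=1.2\lambda^n$.
\end{proof}

\section{Online coloring intervals}\label{sec:color}

\subsection{Three colors}

With two colors, $2k-1$ intervals defeat every algorithm. Keep two distinct points $x_1,x_2$, where $x_i$ is uncovered or monochromatic of color $i$, and neither is an endpoint. Present the interval between them. If it gets color $i$, move $x_i$ slightly into it and the other point slightly away from it. The sum of the two depths grows by one in each step. A third color changes the answer from linear to exponential.

\begin{theorem}\label{thm:three}
There is an online algorithm with three colors under which a monochromatic point of depth $k$ appears only after at least $1.5^{k-1}$ intervals. In particular, $N_I(3,k)\ge1.5^{k-1}$.
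\end{theorem}

All our algorithms are analyzed with the same potential. From now on endpoints count as ordinary points, and we add to the line two points $\pm\infty$ that are never covered.

\begin{definition}
A point is \emph{live} if it is uncovered or monochromatic. Ignoring all other points, and treating ``uncovered'' as an extra color, split the live points into maximal runs of one color. These runs are the \emph{blocks}. The \emph{height} of a block is the largest depth of its points.

Fix weights $w(i,h)\ge0$, nondecreasing in $h$. A block of color $i$ and height $h$ has weight $w(i,h)$, and an uncovered block has weight $0$. If the weights of the blocks from left to right are $a_1,a_2,\dots$, the \emph{potential} is
\[
\Phi=\sum_s\max(a_s,a_{s+1}).
\]
\end{definition}

Initially $\Phi=0$. The first and last blocks are uncovered, so $\Phi$ is at least twice the weight of any block. Deleting or decreasing a term of the sequence does not increase the sum. Merging two neighboring runs of the same color amounts to deleting the lighter one.

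\begin{lemma}\label{lem:pot}
Let a new interval $I$ meet blocks of weights $w_1,\dots,w_m$, in this order, and let it get color $i$. If no live point remains in $I$, then $\Phi$ does not increase. Otherwise, suppose that the live points of $I$ now have depth at most $h$, and put $z=w(i,h)$. Then for every $p$ with $w_p\le z$, the increase of $\Phi$ is at most
\[
2z-\sum_{s\ne p}\min(w_s,z).
\]
\end{lemma}

\begin{proof}
In the first case blocks only shrink, disappear or merge. In the second case, replace $w_1,\dots,w_m$ in the sequence of weights by $w_1,z,w_m$. The new sequence of weights arises from this one by deleting and decreasing terms. So the increase is at most
\[
\max(w_1,z)+\max(z,w_m)-\sum_{s<m}\max(w_s,w_{s+1}).
\]
Bounding each $\max(w_s,w_{s+1})$ from below by the term whose index is farther from $p$, we see that the last sum is at least $\sum_{s\ne p}w_s$. Since $w_p\le z$, the first two terms add up to at most $2z+\sum_{s\ne p}\max(w_s-z,0)$. Subtracting gives the bound.
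\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $w(i,h)=1.5^h$. The color of a new interval $I$ is chosen by the first of the following cases that applies.

\smallskip
Case i) \emph{Some color occurs on no block meeting $I$.} Use that color. Any live point left in $I$ was uncovered and now has depth $1$. By Lemma \ref{lem:pot}, $\Phi$ increases by at most $3$.

\smallskip
Case ii) \emph{$I$ meets exactly three blocks.} They have three different colors. Use the color of the lighter of the two outer blocks, breaking a tie arbitrarily. By symmetry, let the weights be $x,y,x'$ in this order, with $x\le x'$. The middle block lies in $I$ and disappears, the first weight grows to at most $1.5x$, and the third does not grow. Deleting $y$ replaces $\max(x,y)+\max(y,x')\ge x+x'$ by $x'$, which saves at least $x$. Raising $x$ to $1.5x$ affects two terms of the sum and costs at most $x$. So $\Phi$ does not increase.

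\smallskip
Case iii) \emph{$I$ meets at least four blocks.} Let $h_i$ be the largest height of a block of color $i$ meeting $I$. Use a color $i$ for which $h_i$ is smallest, and put $x=1.5^{h_i}$. Apply Lemma \ref{lem:pot} with $z=1.5x$, and with $p$ the index of a lightest block meeting $I$. At least three of the other blocks have weight at least $x$, so the increase is at most $3x-3x=0$.

\smallskip
Thus $\Phi\le3N$ after $N$ intervals. A monochromatic point of depth $k$ gives $\Phi\ge2\cdot1.5^k$, and so $N\ge1.5^{k-1}$.
\end{proof}

\subsection{Four or more colors}

For $b\ge4$, let $q_b$ be the positive root of
\begin{equation}\label{eq:q}
q^{-1}+q^{-2}+\dots+q^{-(b-1)}=2 .
\end{equation}
These numbers increase to $1.5$, starting with $q_4>1.233$ and $q_5>1.34$. We have $q_b>p_b$ for every $b$, since at $q=p_b$ the left side of \eqref{eq:q} equals $p_b^{-1}+p_b>2$.

\begin{theorem}\label{thm:many}
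For all $c\ge4$ and $k\ge2$ we have $N_I(c,k)\ge q_c^{\,c(k-1)}\ge1.5^{\,(c-2)(k-1)}$.
\end{theorem}

A block of color $i$ and height $h$ \emph{shows} the labels $(i,1),\dots,(i,h)$. A \emph{preference list} is an infinite sequence $\ell_1,\ell_2,\dots$ of distinct labels in which each listed $(i,h)$ with $h\ge2$ comes after $(i,h-1)$. The \emph{greedy algorithm} selects the first label $(i,h)$ of the list that is not shown by any block meeting the new interval, and uses color $i$. The live points of the new interval then have depth at most $h$. In particular, only listed labels are ever shown.

This is close to the rule used in \cite{KLP}, and the gain comes from the analysis. The potential plays the role of the edge count in the analysis of First-Fit on degenerate graphs \cite{Irani,CH}, where $2$-degenerate graphs also lead to the base $3/2$.

\begin{lemma}\label{lem:greedy}
Let $b\ge4$ and $r_0\ge0$, and suppose that any $b$ consecutive labels among $\ell_{r_0+1},\ell_{r_0+2},\dots$ have different colors. If a block shows $\ell_r$, with $r>r_0$, after the greedy algorithm has colored $N$ intervals, then $N\ge q_b^{\,r-r_0-1}$.
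\end{lemma}

\begin{proof}
Write $q=q_b$. Give $\ell_{r_0+j}$ weight $q^j$ for $j\ge1$, and give the earlier labels weight $0$. We show that each step increases $\Phi$ by at most $2q$. Then $2q^{r-r_0}\le\Phi\le2qN$, as required.

Let the label selected for $I$ be $\ell_{r_0+j}=(i,h)$, and let $z$ be its weight. We may assume that a live point remains in $I$. Before the step, its block was uncovered, or had color $i$ and height less than $h$. Its weight was at most $z$, so we may take its index as $p$ in Lemma \ref{lem:pot}. If $j\le0$, then $z=0$ and $\Phi$ does not increase.

Let $j\ge1$. The labels $\ell_{r_0+j-d}$ with $1\le d<\min(b,j)$ were all shown by blocks meeting $I$. Their colors differ from each other and from $i$. So these blocks are distinct, none has index $p$, and their weights are at least $q^{j-d}$, respectively. Hence the increase is at most
\[
2q^j-\sum_{1\le d<\min(b,j)}q^{j-d}.
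\]
For $j\ge b$ this is $0$ by \eqref{eq:q}. For $j<b$ it equals $2q^j-(q+\dots+q^{j-1})$. This is $2q$ at $j=1$, and it decreases with $j$ because $2q^{j+1}<3q^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Use the list $(1,1),\dots,(c,1),(1,2),\dots,(c,2),\dots$, which is the order of \cite{KLP}. A block of height at least $k$ shows a label $\ell_r$ with $r>c(k-1)$. So Lemma \ref{lem:greedy}, with $b=c$ and $r_0=0$, gives the first inequality.

For the second we need $q_c\ge1.5^{1-2/c}$. For $c\le7$ this follows from $q_4>1.233>1.5^{1/2}$ and $q_5>1.34>1.5^{5/7}$. For $c\ge8$ and $x=1.5^{1-2/c}$,
\[
\sum_{d=1}^{c-1}x^{-d}\ge1.5^{2/c}\cdot2\bigl(1-(2/3)^{c-1}\bigr)\ge2\Bigl(1+\frac{0.8}{c}\Bigr)\Bigl(1-\frac{0.5}{c}\Bigr)\ge2,
\]
so $x\le q_c$.
\end{proof}

Theorems \ref{thm:force}, \ref{thm:three} and \ref{thm:many} together give the following.

\begin{corollary}
Any $N$ intervals can be $k$-properly colored online with
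\[
\left\lfloor\frac{\log_{1.5}N}{k-1}\right\rfloor+3
\]
colors. Both for intervals and for wedges, more than $\log_{1.7}(N/1.2)/(k-1)$ colors are necessary.
\end{corollary}

The algorithms above depend only on $c$. If $k$ is given instead and $N$ is unknown, a different preference list gives the same leading constant.

\begin{theorem}\label{thm:unknown}
For every $k\ge2$ there is a $k$-proper online algorithm for intervals that, for all $N$ and all $\varepsilon>0$, uses at most $(1+\varepsilon)\log_{1.5}N/(k-1)+C_\varepsilon$ colors on the first $N$ intervals. Here $C_\varepsilon$ depends only on $\varepsilon$.
\end{theorem}

\begin{proof}
Split the colors $1,2,\dots$ into consecutive groups of sizes $4,5,6,\dots$. List the labels $(i,h)$ with $h<k$ group by group, and within a group first by $h$ and then by $i$. The greedy algorithm is $k$-proper, since only listed labels are shown. For every $b\ge4$, the hypothesis of Lemma \ref{lem:greedy} holds from the group of size $b$ onwards, so with some $r_0\le b^2(k-1)$.

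Suppose that a label $\ell_r$ of color $c$ is selected in the first $N$ steps. The earlier groups contain $c-O(\sqrt c)$ colors, so $r\ge(c-O(\sqrt c))(k-1)$. On the other hand, either $r\le r_0+1$, or Lemma \ref{lem:greedy} applies to $\ell_{r-1}$, which was shown when $\ell_r$ was selected. In both cases $r\le r_0+2+\log_{q_b}N$. Therefore
\[
c-O(\sqrt c)\le\frac{\log_{q_b}N}{k-1}+b^2+2 .
\]
Since $q_b\to1.5$, it suffices to choose $b$ large in terms of $\varepsilon$.
\end{proof}

Finally, for $k=2$ our analysis gives the exact base of the greedy algorithm as $c\to\infty$.

\begin{proposition}\label{prop:tight}
The algorithm of Theorem \ref{thm:many} produces a monochromatic point of depth $2$ on some sequence of at most $\lceil5\cdot1.5^c\rceil$ intervals.
\end{proposition}

\begin{proof}
Cut an interval into $K_0=\lceil5\cdot1.5^c\rceil$ consecutive open pieces. At stage $m$ only the colors $1,\dots,m$ have been used, and there are $K_m$ consecutive pieces. Each contains an uncovered subinterval and monochromatic points of all these colors.

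If $m<c$, group the pieces into consecutive triples, dropping at most two at the end, and present the middle piece of each triple. It gets color $m+1$. Cut it inside its formerly uncovered subinterval, and join the two parts to the neighboring pieces. This gives stage $m+1$, with $K_{m+1}=2\lfloor K_m/3\rfloor$.

Since $K_{m+1}+4\ge\frac23(K_m+4)$, we have $K_c\ge1$. Presenting a piece of stage $c$ creates a monochromatic point of depth $2$. Each presented interval uses up one piece, so there are at most $K_0$ of them.
\end{proof}

It remains open whether $N_I(c,k)^{1/(c(k-1))}$ and $N_W(c,k)^{1/(c(k-1))}$ converge as $c\to\infty$, and to what values. Their limit points lie in $[1.5,1.7]$ and $[1.46557,1.7]$, respectively.

\end{document}
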